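\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\Pa}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Area}{Area}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Length Rigidity without Pinching]{Marked Length Spectrum Rigidity for Noncompact Surfaces without Curvature Pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

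\begin{document}

\begin{abstract}
We give a condition under which a complete nonpositively curved surface, of arbitrary topological type, is determined by its marked length spectrum among all complete nonpositively curved metrics. The condition compares area growth with an upper curvature bound at infinity. Neither metric needs a lower curvature bound, and nothing further is asked of the competing metric. For orientable surfaces with nonabelian fundamental group, it follows that every complete nonpositively curved metric of finite area is rigid in this sense, and that a complete hyperbolic metric is rigid exactly when its Fuchsian group is of the first kind.
\end{abstract}
\maketitle

\section{Introduction}

The marked length spectrum of a Riemannian metric $g$ assigns to each free homotopy class $\gamma$ the infimum $\ell_g(\gamma)$ of the lengths of its loops. Whether this function determines a closed negatively curved manifold is a problem recorded by Burns--Katok \cite{BK}. For closed surfaces it was solved by Otal \cite{Otal} and Croke \cite{Croke}. Their theorem was extended to nonpositive curvature by Croke--Fathi--Feldman \cite{CFF}, and to Anosov metrics by Guillarmou--Lefeuvre--Paternain \cite{GLP}.

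Less is known without compactness. Cao \cite{Cao} extended the theorem to surfaces of finite area with cusps. For infinite area, the available results come from the study of M\"obius maps between ideal boundaries, and apply to surfaces with full limit set. A theorem of Bourdon \cite{Bourdon} covers a hyperbolic metric compared with a metric of curvature $K\le -1$. A theorem of Biswas \cite{Biswas} covers two metrics that both satisfy $-b^2\le K\le -1$.

Peign\'e--Sambusetti \cite{PS} point out that, already in finite volume, extensions of length rigidity tend to need extra assumptions, such as bounds on the curvature and its derivatives, or finiteness of the Bowen--Margulis measure. On a closed surface any two metrics are bi-Lipschitz, and each has bounded curvature. On an open surface, two metrics with the same marked length spectrum need not a priori have either property, and their universal covers need not be Gromov hyperbolic. This leaves the following question: which complete nonpositively curved surfaces are determined by their marked length spectrum among \emph{all} complete nonpositively curved metrics? We answer it for surfaces of finite area and for hyperbolic surfaces, by means of a single criterion.

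Throughout, $S$ is a connected oriented surface without boundary whose fundamental group $\Gamma$ is nonabelian, and possibly infinitely generated. A metric on $S$ is \emph{admissible} if it is smooth, complete, and has curvature $K\le 0$. An admissible metric $g$ is \emph{rigid} if every admissible metric with the same marked length spectrum is isometric to $g$ by a map homotopic to the identity. It is \emph{of the first kind} if the ideal points of the lifts of closed geodesics are dense in the ideal boundary of the universal cover. For a hyperbolic metric this is the usual notion. Some condition of this sort is needed, because closed geodesics do not enter a funnel.

\begin{thm*}[Theorem \ref{main}]
Let $g$ be an admissible metric of the first kind. Suppose that there are $a>0$ and a nonempty closed set $Z\subset S$ such that
\[
K\le -a^2 \text{ on } S\smallsetminus Z
\qquad\text{and}\qquad
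\Area\{z\in S : d(z,Z)\le R\}=O(e^{aR}).
\]
Then $g$ is rigid.
\end{thm*}

Taking $Z=S$ settles the case of finite area. This overlaps with \cite{Cao} for surfaces with cusps, but it puts no condition on the ends, on the topological type, or on the area of the second metric.

\begin{cor*}[Corollary \ref{finite area}]
Every admissible metric of finite area is rigid.
\end{cor*}

The growth allowed in the theorem is exactly that of the plane of curvature $-a^2$, so hyperbolic surfaces are covered whatever their area.

\begin{cor*}[Corollary \ref{hyperbolic}]
A complete hyperbolic metric on $S$ is rigid if and only if it is of the first kind. In that case, every admissible metric that agrees with it outside a compact set is also rigid.
\end{cor*}

The outline of the proof is Otal's \cite{Otal}. The marked length spectrum determines the Liouville current, and one compares the angles at which two geodesics cross in the two metrics by averaging the Gauss--Bonnet inequality. When the area is infinite, the average has to be taken with a decaying weight. The resulting error is not negligible, since the boundary of a large ball can be as big as its interior. The new ingredient is an inequality for four pairwise crossing geodesics (Proposition \ref{four lines}). It shows that the curvature they enclose compensates for the variation of the weight between their intersection points.

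We do not know whether every admissible metric of the first kind is rigid. In particular, our theorem does not contain that of Biswas, which allows faster area growth when both metrics are pinched.

Section \ref{background} constructs the Liouville current of an arbitrary admissible metric and recovers it from the marked length spectrum. Section \ref{angles} shows that equality of angles gives an isometry. Section \ref{growth} proves the inequality for four geodesics and the main theorem. Section \ref{examples} deduces the corollaries and gives examples.

\section{Background}\label{background}

In this section $g$ is an admissible metric, $X$ is its universal cover, and $\partial_\infty X$ is the ideal boundary of $X$ with the cone topology. A \emph{line} is an unoriented complete geodesic of $X$.

\subsection{Lines and the Liouville Measure}
We use the following standard facts, see \cite{BH} and \cite{Santalo}.

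\begin{fact}\label{hadamard}
Two distinct lines meet at most once. If they meet, they do so transversally, and the distance to one of them is a proper function on the other. Two distinct lines with the same ideal points bound a flat strip.
\end{fact}

\begin{fact}\label{liouville}
The space of lines carries an isometry invariant Radon measure $\lambda$ of full support with the following properties.
\begin{itemize}
\item On the lines crossing a geodesic segment at arclength $s$ and angle $\theta\in(0,\pi)$, it equals $\sin\theta\,d\theta\,ds$. So the lines crossing a segment of length $d$ have measure $2d$.
\item On ordered pairs of crossing lines, $\lambda\otimes\lambda=\sin\theta\,d\theta\,dt\,dA(z)$. Here $z$ is the intersection point, $t\in\R/\pi\Z$ is the direction of the first line, and $\theta$ is the counterclockwise angle from the first line to the second.
\end{itemize}
\end{fact}

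\subsection{A Reference Circle}
To compare two metrics, we let their geodesics end on a common circle. Decompose $S$ into pairs of pants, possibly with punctures \cite{AR}. Give each piece the hyperbolic metric with cuffs of length one and cusps at the punctures. This yields a complete hyperbolic surface equal to its convex core. It identifies the universal cover with the oriented unit disc $\D$, and $\Gamma$ with a torsion-free Fuchsian group with limit set $\partial\D$. The words \emph{hyperbolic} and \emph{parabolic}, applied to elements of $\Gamma$, refer to this action.

\begin{fact}\label{fuchsian}
The pairs $(\gamma^-,\gamma^+)$ of repelling and attracting fixed points of hyperbolic elements are dense in $\partial\D\times\partial\D$. The stabilizer in $\Gamma$ of a point of $\partial\D$ is trivial or infinite cyclic.
\end{fact}

We regard $X$ as the disc $\D$ equipped with the lift of $g$.

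\begin{lemma}\label{endpoints}
\leavevmode
\begin{enumerate}
\item Each hyperbolic $\gamma$ translates some line $A_\gamma$ by $\ell_g(\gamma)$, and $A_\gamma$ runs from $\gamma^-$ to $\gamma^+$. We call $A_\gamma$ an axis.
\item Every geodesic ray of $X$ converges to a point of $\partial\D$, called its endpoint.
\item If $I,J\subset\partial\D$ are disjoint closed arcs, then some compact subset of $X$ meets every line with one endpoint in $I$ and the other in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a hyperbolic element whose fixed points separate $\gamma^-$ from $\gamma^+$, and fix a loop representing it. Every loop in the class of $\gamma$ meets this compact set. By completeness and the Arzel\`a--Ascoli theorem, the class contains a shortest loop. Take its $\gamma$-invariant lift.

(2) A ray leaves every compact set. If it accumulated at two points of $\partial\D$, it would cross an axis separating them infinitely often.

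(3) Choose axes $A$ and $A'$ whose endpoints lie in the first and the second component of $\partial\D\smallsetminus(I\cup J)$, respectively. Choose a third axis $A''$ with one endpoint in each of these components, lying between the endpoints of $A$ and of $A'$, respectively. A line from $I$ to $J$ cannot meet $A$ or $A'$, as it would have to cross it twice. So it meets $A''$ in the bounded segment between $A$ and $A'$.
\end{proof}

Different ideal points may correspond to the same endpoint, as happens in a funnel.

\begin{defn}
A point $\xi\in\partial\D$ is \emph{collapsed} for $g$ if it is the endpoint of two distinct rays with the same origin.
\end{defn}

\begin{lemma}\label{collapsed}
Let $\xi$ be collapsed.
\begin{enumerate}
\item There is a nonempty open set $U\subset\partial_\infty X$ such that every ray with ideal point in $U$ has endpoint $\xi$.
\item The lines with exactly one endpoint equal to $\xi$ have positive measure.
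\item No hyperbolic element fixes $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two rays and $\xi$ form a Jordan curve. Its interior $\Sigma$ is one of the two sectors between the rays, and the closure of $\Sigma$ meets $\partial\D$ only at $\xi$. Let $U$ be the set of ideal points of the rays from the vertex into $\Sigma$. Any ray with ideal point in $U$ eventually stays in $\Sigma$.

(2) Take an axis $A$ that does not end at $\xi$. A ray from a point of $A$ with ideal point in $U$ is transverse to $A$. The opposite ray lies on the other side of $A$, so it does not end at $\xi$. The lines obtained in this way form a nonempty open set.

(3) Suppose $\xi=\gamma^+$. Take two of the lines constructed in (2), say $L$ and $L'$, through the same point of $A$. Under $\gamma^{-n}$ their second endpoints converge to $\gamma^-$. By Lemma \ref{endpoints}(3), there is a compact set $C$ such that both lines meet $\gamma^nC$ for all large $n$. Then the distance to $L'$ is not proper on $L$, contradicting Fact \ref{hadamard}.
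\end{proof}

\subsection{The Liouville Current}
Let $\G$ be the space of unordered pairs of distinct points of $\partial\D$. Two elements of $\G$ are \emph{linked} if their four points are distinct and alternate on the circle. Restrict $\lambda$ to the lines with two distinct endpoints and push it forward to $\G$. The result $\mu_g$ is the \emph{Liouville current} of $g$. It is $\Gamma$-invariant, and it is a Radon measure by Lemma \ref{endpoints}(3).

If $\xi$ is not collapsed, then each point of $X$ lies on at most one line ending at $\xi$, so these lines form a null set. Together with Lemma \ref{collapsed}(2), this gives
\begin{equation}\label{detect}
\xi\text{ is collapsed}\iff \mu_g\{x\in\G:\xi\in x\}>0.
\end{equation}

For closed surfaces the next statement goes back to Otal \cite{Otal}. We include a proof that applies to every $S$.

\begin{prop}\label{current}
The marked length spectrum of $g$ determines $\mu_g$.
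\end{prop}

\begin{proof}
Write $[u,v]$ for the counterclockwise arc from $u$ to $v$. Let $m(u,v;u',v')$ be the $\mu_g$-measure of the box of pairs with one point in $[u,v]$ and one in $[u',v']$. All arcs below end at fixed points of hyperbolic elements. So the boundaries of all boxes are null, by Lemma \ref{collapsed}(3) and \eqref{detect}.

Let $\gamma$ be hyperbolic. Since $\gamma^\pm$ are not collapsed, a line crosses $A_\gamma$ if and only if its endpoints are linked with $\{\gamma^-,\gamma^+\}$. Comparing two fundamental domains for the action of $\gamma$ on these lines gives
\begin{equation}\label{period}
2\ell_g(\gamma)=m(u,\gamma u;\gamma^+,\gamma^-)\qquad\text{for }u\in(\gamma^-,\gamma^+).
\end{equation}

Now take hyperbolic elements $\alpha,\beta$ such that $\alpha^-,\beta^-,\alpha^+,\beta^+$ are distinct and in counterclockwise order. Fix a hyperbolic fixed point $u\in(\beta^-,\alpha^+)$. Put
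\[
a=\alpha^n,\qquad b=\beta^n,\qquad \gamma=ab,\qquad \delta=ba=a^{-1}\gamma a=b\gamma b^{-1}.
\]
Both $\gamma$ and $\delta$ map $[\alpha^+,\beta^+]$ into its interior, and their inverses do the same for $[\alpha^-,\beta^-]$. So they are hyperbolic, with attracting points in the first arc and repelling points in the second. As $n\to\infty$,
\[
\gamma^+\to\alpha^+,\qquad \gamma^-\to\beta^-,\qquad \delta^+\to\beta^+,\qquad \delta^-\to\alpha^-.
\]
The points $u,au,abu,\gamma^+$ occur in this order. Split the arc $[u,abu]$ in \eqref{period} at $au$ and apply $a^{-1}$ to the second part. This gives
\[
2\ell_g(\gamma)=m(u,au;\gamma^+,\gamma^-)+m(u,bu;\delta^+,\delta^-).
\]
Subtracting this from the sum of the formulas \eqref{period} for $a$ and $b$, and using invariance, we get
\begin{align*}
2\bigl(\ell_g(a)+\ell_g(b)-\ell_g(ab)\bigr)
={}& m(a^{-1}u,u;\alpha^+,\delta^+)-m(u,au;\alpha^-,\gamma^-)\\
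&+m(u,bu;\delta^-,\beta^-)-m(b^{-1}u,u;\gamma^+,\beta^+).
\end{align*}
Each box on the right converges to a box formed by two disjoint closed arcs. So the right side tends to
\begin{multline*}
m(\alpha^-,u;\alpha^+,\beta^+)-m(u,\alpha^+;\alpha^-,\beta^-)\\
+m(u,\beta^+;\alpha^-,\beta^-)-m(\beta^-,u;\alpha^+,\beta^+)
=2m(\alpha^-,\beta^-;\alpha^+,\beta^+).
\end{multline*}
Thus $\ell_g$ determines $m(\alpha^-,\beta^-;\alpha^+,\beta^+)$. By Fact \ref{fuchsian}, every open box is an increasing union of boxes of this form, and the open boxes determine $\mu_g$.
\end{proof}

\subsection{Metrics of the First Kind}

\begin{prop}\label{first kind}
The metric $g$ is of the first kind if and only if it has no collapsed point. In that case the following hold.
\begin{enumerate}
\item The endpoint of a ray depends continuously on its initial vector. For each $z\in X$, it defines an orientation preserving homeomorphism $T^1_zX\to\partial\D$.
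\item Two distinct lines meet if and only if their endpoints are linked.
\item Every element of $\G$ is the pair of endpoints of a line. Two distinct lines with the same endpoints bound a flat strip.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\xi$ is collapsed, and let $U$ be as in Lemma \ref{collapsed}. If a line translated by some $\gamma\ne 1$ has an ideal point in $U$, then $\gamma$ fixes $\xi$. The stabilizer of $\xi$ is cyclic, so any two such lines are translated by a common nontrivial element and have the same ideal points. Hence $U$ contains at most two ideal points of lifts of closed geodesics, and $g$ is not of the first kind.

Now suppose that no point is collapsed. Then the two endpoints of any line are distinct. Given a vector with endpoint $\xi$, choose an axis cutting off a small arc around $\xi$ that avoids the endpoint of the opposite vector. The line of the vector crosses this axis transversally, and so do the lines of nearby vectors. Their endpoints therefore lie in the small arc, which proves continuity. The map $T_z^1X\to\partial\D$ is a continuous injection between circles. It preserves the cyclic order because distinct rays from $z$ are disjoint. This proves (1). Applying (1) at an intersection point gives one direction of (2), and the Jordan curve theorem gives the other.

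Every element of $\G$ is a limit of pairs of endpoints of axes. By Lemma \ref{endpoints}(3) and continuity, a subsequence of these axes converges to a line with the required endpoints.

Next let $L$ be a line and $z\notin L$. The rays from $z$ that meet $L$ form an open interval of directions, bounded by the two rays asymptotic to $L$. By (2), they are also the rays that end in the open arc of $\partial\D$ behind $L$. By (1), the rays from $z$ asymptotic to $L$ are therefore exactly those that end at an endpoint of $L$. With Fact \ref{hadamard}, this completes the proof of (3). It also shows that a dense set of rays from $z$ are asymptotic to axes, so $g$ is of the first kind.
\end{proof}

Propositions \ref{current} and \ref{first kind}, together with \eqref{detect}, give the following.

\begin{cor}\label{transfer}
Let $g_1,g_2$ be admissible metrics with the same marked length spectrum. If $g_1$ is of the first kind, then so is $g_2$, and $\mu_{g_1}=\mu_{g_2}$.
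\end{cor}

\section{A Sufficient Condition for Isometry}\label{angles}

In this section $g_1$ and $g_2$ are admissible metrics of the first kind with the same Liouville current $\mu$. We write $X_i$, $K_i$, $d_i$ and $dA_i$ for the universal cover, curvature, distance and area element of $g_i$.

\subsection{Angles and Pencils}
Let $\Pa$ be the set of ordered linked pairs $(x,y)\in\G\times\G$. Choose lines of $X_i$ with endpoints $x$ and $y$, and let $\theta_i(x,y)\in(0,\pi)$ be the counterclockwise angle from the first to the second. A geodesic crosses the two sides of a flat strip at the same angle, so $\theta_i$ is well defined. It is $\Gamma$-invariant, and it is continuous by Lemma \ref{endpoints}(3) and Proposition \ref{first kind}(1). Moreover,
\begin{equation}\label{flip}
\theta_i(y,x)=\pi-\theta_i(x,y).
\end{equation}

Call a tuple $(x_1,\dots,x_n)$ of pairwise linked elements \emph{positive} if its $2n$ points occur counterclockwise in the pattern $x_1,\dots,x_n,x_1,\dots,x_n$. For a positive triple, put
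\[
\kappa_i(x,y,w)=\pi-\theta_i(x,y)-\theta_i(y,w)-\theta_i(w,x).
\]
Three lines with these endpoints either are concurrent, in which case $\kappa_i=0$, or bound a triangle $T$. In the second case, the sector opposite to $T$ at the vertex on the first two lines contains no point of $w$ in its closure. So the interior angle there is $\theta_i(x,y)$, and likewise at the other vertices. By the Gauss--Bonnet formula,
\begin{equation}\label{GB}
\kappa_i(x,y,w)=\int_T|K_i|\,dA_i\ge 0.
\end{equation}
In particular, every positive triple satisfies Otal's inequality
\begin{equation}\label{superadditive}
\theta_i(x,y)+\theta_i(y,w)\le\theta_i(x,w).
\end{equation}

The \emph{pencil} of a point $z\in X_j$ is the family $(x_t)_{t\in\R/\pi\Z}$ of endpoint pairs of the lines through $z$, parametrized by their direction. Thus $\theta_j(x_t,x_{t+\tau})=\tau$ for $0<\tau<\pi$. The group $\Gamma$ acts freely and properly on $\Pa$. Let $\nu$ be the measure on $\Gamma\backslash\Pa$ induced by $\mu\otimes\mu$. By Fact \ref{liouville}, for \emph{each} $j\in\{1,2\}$ and each nonnegative or integrable function $H$ on $\Gamma\backslash\Pa$,
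\begin{equation}\label{santalo}
\int H\,d\nu=\int_S\int_0^\pi\int_0^\pi H(x_t,x_{t+\tau})\,dt\,\sin\tau\,d\tau\,dA_j(z),
\end{equation}
where $(x_t)$ is the pencil of a lift of $z$ to $X_j$.

\begin{lemma}\label{telescoping}
Let $(x_t)$ be a pencil for either metric, let $i\in\{1,2\}$, and let $0<\tau<\pi/2$. For every $c\in\R$,
\begin{equation}\label{tel1}
\int_c^{c+\pi-\tau}\bigl(\theta_i(x_t,x_{t+\tau})+\kappa_i(x_t,x_{t+\tau},x_c)\bigr)\,dt\le\pi\tau.
\end{equation}
Consequently,
\begin{equation}\label{tel2}
\int_0^\pi\bigl(\theta_i(x_t,x_{t+\tau})-\tau\bigr)\,dt\le 2\tau^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $f(t)=\theta_i(x_c,x_t)\in(0,\pi)$ for $c<t<c+\pi$. By \eqref{flip}, the integrand in \eqref{tel1} is $f(t+\tau)-f(t)$. So the integral equals $\int_{c+\pi-\tau}^{c+\pi}f-\int_c^{c+\tau}f$, which is at most $\pi\tau$. Dropping $\kappa_i$ and integrating over $c\in[0,\pi]$ gives
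\[
(\pi-\tau)\int_0^\pi\theta_i(x_t,x_{t+\tau})\,dt\le\pi^2\tau,
\]
which implies \eqref{tel2}.
\end{proof}

\subsection{Equal Angles}
In negative curvature, the next result is the last step of Otal's proof. Flat regions need an extra argument; compare \cite{CFF} for closed surfaces.

\begin{thm}\label{equal angles}
If $\theta_1=\theta_2$ on $\Pa$, then $g_1$ and $g_2$ are isometric by a map homotopic to the identity.
\end{thm}

\begin{proof}
Let $N_i=\{K_i<0\}\subset X_i$. This open set is nonempty because $\Gamma$ is nonabelian. Let $\mathcal C_i(z)\subset\G$ be the pencil of $z\in X_i$, regarded as a set. Each point of $\partial\D$ belongs to exactly one element of $\mathcal C_i(z)$. If $z\in N_i$, then no line through $z$ lies in a flat strip. Such a line is therefore determined by its endpoints, and $\mu(\mathcal C_i(z))=0$.

\smallskip
\emph{Step 1: for $z\in N_1$ there is a unique $F(z)\in X_2$ with $\mathcal C_2(F(z))=\mathcal C_1(z)$.}
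Let $(x,y,w)$ be a positive triple in $\mathcal C_1(z)$, and let $L_x,L_y,L_w$ be any lines of $X_2$ with these endpoints. Suppose that they bound a triangle $T$. Since $\kappa_2=\kappa_1$ vanishes on the triple, $T$ is flat.

Every neighborhood of $L_w$ contains a nonempty open set of lines that cross the interiors of the other two sides of $T$. The endpoint pair $w'$ of such a line satisfies $\kappa_1(x,y,w')=\kappa_2(x,y,w')=0$. For $w'$ close to $w$, every line of $X_1$ with endpoints $w'$ is close to the unique line with endpoints $w$. Unless it passes through $z$, it forms with the lines of $x$ and $y$ a small triangle inside $N_1$, contradicting \eqref{GB}. So $w'\in\mathcal C_1(z)$ for a set of $w'$ of positive measure, which is impossible.

Hence any three such lines are concurrent, and all lines of $X_2$ with endpoints in $\mathcal C_1(z)$ pass through one point $F(z)$. This gives $\mathcal C_1(z)\subset\mathcal C_2(F(z))$, hence equality, and also uniqueness.

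\smallskip
\emph{Step 2: $F$ is an equivariant distance preserving bijection $N_1\to N_2$.}
Let $L$ be a line of $X_i$ with endpoints $\{\xi,\xi'\}\notin\mathcal C_i(z)$. The line through $z$ ending at $\xi$ does not meet $L$, so its other endpoint lies on the same side of $L$ as $z$. Thus $\mathcal C_i(z)$ determines on which side of $L$ the point $z$ lies.

It follows that, for $z,z'\in N_1$, the lines separating $z$ from $z'$ and the lines separating $F(z)$ from $F(z')$ have the same endpoint pairs, up to a $\mu$-null set. By Fact \ref{liouville}, $d_2(F(z),F(z'))=d_1(z,z')$. By the Myers--Steenrod theorem, $F$ is a smooth local isometry, so $F(N_1)\subset N_2$. Exchanging the two metrics gives the inverse map. Equivariance follows from the uniqueness in Step 1.

\smallskip
\emph{Step 3: $F$ extends to an isometry.}
Fix $z\in N_1$, and consider the diffeomorphism
\[
\widehat F=\exp_{F(z)}\circ\, dF_z\circ\exp_z^{-1}:X_1\to X_2.
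\]
It agrees with $F$ near $z$. If $z'\in N_1$ and $z''\ne z$ is a point of $[z,z']$ close to $z$, then $F(z'')$ lies on $[F(z),F(z')]$ by Step 2. Hence $\widehat F(z')=F(z')$.

So $\widehat F$ maps $N_1$ onto $N_2$ and preserves curvature there. Both curvatures vanish elsewhere, so $K_2\circ\widehat F=K_1$ on $X_1$. In polar coordinates the curvature determines the metric through the Jacobi equation, so $\widehat F$ is an isometry. It is equivariant on the open set $N_1$, hence everywhere. The geodesic homotopy from the identity of $\D$ to $\widehat F$ is equivariant and descends to $S$.
\end{proof}

\section{Curvature and Growth at Infinity}\label{growth}

We now prove the main result.

\begin{thm}\label{main}
Let $g_1$ be an admissible metric of the first kind. Suppose that there are $a>0$ and a nonempty closed set $Z\subset S$ such that $K_1\le-a^2$ on $S\smallsetminus Z$ and
\[
\Area_{g_1}\{z\in S:d_1(z,Z)\le R\}=O(e^{aR})\qquad\text{as }R\to\infty.
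\]
Then $g_1$ is rigid.
\end{thm}

Let $g_2$ be an admissible metric with the same marked length spectrum. By Corollary \ref{transfer} we are in the setting of Section \ref{angles}, and by Theorem \ref{equal angles} it suffices to show that $\theta_1=\theta_2$. After rescaling both metrics, we may assume $a=1$.

Let $\varphi=d_1(\cdot,Z)$, and use the same letter for its lift to $X_1$. This function is $1$-Lipschitz, and $K_1\le-1$ wherever $\varphi>0$. For $(x,y)\in\Pa$, let $\varphi(x,y)$ be its value at the intersection of lines of $X_1$ with endpoints $x$ and $y$. If one of these lines is not unique, then it lies in a flat strip, where $\varphi=0$. So $\varphi(x,y)$ is well defined, and it is continuous for the same reason as $\theta_1$. For a parameter $0<\eta\le 1/30$, put
\begin{equation}\label{parameters}
\chi=e^{-(1+\eta)\varphi},\qquad \theta_*=16\pi\, e^{-1/(25\eta)},\qquad p=\frac{11}4 .
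\end{equation}

\subsection{An Inequality for Four Lines}
Only $g_1$ appears in this subsection. Let $(x_1,x_2,x_3,x_4)$ be a positive quadruple, and write
\begin{align*}
\theta&=\theta_1(x_1,x_2), &
\Theta&=\theta+\tfrac12\bigl(\kappa_1(x_1,x_2,x_3)+\kappa_1(x_1,x_2,x_4)\bigr),\\
\tilde\theta&=\theta_1(x_3,x_4), &
\tilde\Theta&=\tilde\theta+\tfrac12\bigl(\kappa_1(x_3,x_4,x_1)+\kappa_1(x_3,x_4,x_2)\bigr).
\end{align*}
Then $\theta\le\Theta\le\pi$ and $\tilde\theta\le\tilde\Theta\le\pi$. Define $s,\tilde s\ge0$ by
\[
\cosh^2(s/2)=\Theta/\theta,\qquad \cosh^2(\tilde s/2)=\tilde\Theta/\tilde\theta.
\]
We first show that the enclosed curvature bounds the variation of $\varphi$.

\begin{lemma}\label{variation}
We have $|\varphi(x_1,x_2)-\varphi(x_3,x_4)|\le s+\tilde s$.
\end{lemma}

\begin{proof}
For $z,z'\in X_1$, solve $j''=-K_1j$ along the segment from $z$ to $z'$ with $j(0)=0$ and $j'(0)=1$. Let $J(z,z')$ be the value of $j'$ at $z'$. It is at least $1$, and it is nondecreasing as $z'$ moves away from $z$ along a ray. We claim that
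\begin{equation}\label{jacobi}
J(z,z')\ge\cosh\bigl(\varphi(z)-\varphi(z')\bigr).
\end{equation}
Let $h=|\varphi(z)-\varphi(z')|$. Consider the subsegment of length $h$ adjacent to the end of $[z,z']$ where $\varphi$ is larger. In its interior $\varphi>0$, so $K_1\le-1$. At its initial point $j\ge0$ and $j'\ge1$. By comparison, $j'\ge\cosh h$ at its final point. This proves \eqref{jacobi}.

Choose lines $L_1,\dots,L_4$ with the given endpoints, and let $z=L_1\cap L_2$ and $\tilde z=L_3\cap L_4$. Rotate $L_1$ counterclockwise about $z$ to obtain lines $M_u$, $0\le u\le\theta$, going from $L_1$ to $L_2$. In the same way let $\tilde M_v$, $0\le v\le\tilde\theta$, go from $L_3$ to $L_4$ about $\tilde z$. By positivity and Proposition \ref{first kind}, $M_u$ crosses $\tilde M_v$ at a point $V(u,v)$.

The triangle formed by $L_1,L_2,L_3$ is swept out by the segments $[z,V(u,0)]$. Computing \eqref{GB} in polar coordinates at $z$, and doing the same with $L_4$, we obtain
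\begin{align*}
\kappa_1(x_1,x_2,x_3)&=\int_0^\theta\bigl(J(z,V(u,0))-1\bigr)\,du,\\
\kappa_1(x_1,x_2,x_4)&=\int_0^\theta\bigl(J(z,V(u,\tilde\theta))-1\bigr)\,du.
\end{align*}
These formulas also hold when the three lines are concurrent.

The point $V(u,v)$ lies on $M_u$ between $V(u,0)$ and $V(u,\tilde\theta)$. Indeed, either $\tilde z\in M_u$ and the three points coincide, or $\tilde M_v$ enters the triangle formed by $L_3,L_4,M_u$ at its vertex $\tilde z$. So $V(u,v)$ belongs to $[z,V(u,0)]$ or to $[z,V(u,\tilde\theta)]$, and
\[
J(z,V(u,v))-1\le\bigl(J(z,V(u,0))-1\bigr)+\bigl(J(z,V(u,\tilde\theta))-1\bigr).
\]
Hence the average of $J(z,V(u,v))$ over $(u,v)$ is at most $1+2(\Theta-\theta)/\theta=\cosh s$. By \eqref{jacobi} and Jensen's inequality, the average of $|\varphi(z)-\varphi(V(u,v))|$ is at most $s$. By symmetry, the average of $|\varphi(\tilde z)-\varphi(V(u,v))|$ is at most $\tilde s$. The triangle inequality finishes the proof.
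\end{proof}

We also need an elementary estimate.

\begin{lemma}\label{calculus}
Let $s\ge0$, $C=\cosh^2(s/2)$ and $\rho>1$. Then
\[
\rho^{5/4}\,\frac{\rho C-1}{\rho-1}\ge e^s\Bigl(1+\frac1{10}\tanh\frac s2\Bigr).
\]
\end{lemma}

\begin{proof}
Put $h=\rho-1$, $u=\sinh(s/2)$, $v=\cosh(s/2)$ and $T=u/v\in[0,1)$. Expanding gives
\[
\rho\,\frac{\rho C-1}{\rho-1}=e^s+\frac{(u-vh)^2}{h}.
\]
If $h\le T/2$, the last term is at least $Tv^2/2\ge Te^s/8$. If $h\ge T/2$, then $\rho^{1/4}\ge(1+T/2)^{1/4}\ge1+T/10$.
\end{proof}

\begin{prop}\label{four lines}
Write $\chi=\chi(x_1,x_2)$ and $\tilde\chi=\chi(x_3,x_4)$. Then
\[
\chi\,\theta^{-p}(\tilde\Theta-\theta)+\tilde\chi\,\tilde\theta^{-p}(\Theta-\tilde\theta)
\ge-\chi\,\theta^{1-p}\,\one_{\{\theta<\theta_*\}}-\tilde\chi\,\tilde\theta^{1-p}\,\one_{\{\tilde\theta<\theta_*\}}.
\]
\end{prop}

\begin{proof}
By symmetry, assume $\theta\ge\tilde\theta$. The second term on the left is then nonnegative, and the first is at least $-\chi\theta^{1-p}$. So the inequality is clear if $\theta<\theta_*$ or if $\tilde\Theta\ge\theta$.

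In the remaining case put $\rho=\theta/\tilde\theta$, $C=\Theta/\theta$ and $\tilde C=\tilde\Theta/\tilde\theta$. Then $\theta\ge\theta_*$ and $\rho>\tilde C\ge1$. The left side equals
\[
\tilde\chi\,\tilde\theta^{1-p}\Bigl((\rho C-1)-\frac{\chi}{\tilde\chi}\,\rho^{-p}(\rho-\tilde C)\Bigr).
\]
Let $D=s+\tilde s$. By Lemma \ref{variation}, $\chi/\tilde\chi\le e^{(1+\eta)D}$. So it suffices to prove
\begin{equation}\label{goal}
e^{(1+\eta)D}\le\rho^{11/4}\,\frac{\rho C-1}{\rho-\tilde C}.
\end{equation}

Put $\tilde\rho=\rho/\tilde C\in(1,\rho]$. Then
\[
\rho^{5/4}\,\frac{\rho-1}{\rho-\tilde C}
=\rho^{1/4}\,\tilde\rho\,\frac{\tilde\rho\tilde C-1}{\tilde\rho-1}
\ge\tilde\rho^{5/4}\,\frac{\tilde\rho\tilde C-1}{\tilde\rho-1}.
\]
Apply Lemma \ref{calculus} to $(s,\rho)$ and to $(\tilde s,\tilde\rho)$, and multiply. Since $\tanh$ is subadditive on $[0,\infty)$, we get
\[
\rho^{5/2}\,\frac{\rho C-1}{\rho-\tilde C}\ge e^D\Bigl(1+\frac1{10}\tanh\frac D2\Bigr).
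\]
Thus \eqref{goal} follows from
\begin{equation}\label{margin}
e^{\eta D}\le\rho^{1/4}\Bigl(1+\frac1{10}\tanh\frac D2\Bigr).
\end{equation}

If $D\le1$, then $e^{\eta D}\le1+0.04D$ and $\tanh(D/2)\ge0.46D$, which gives \eqref{margin}. If $D\ge1$, we use $e^D\le16C\tilde C\le16\pi\rho/\theta_*$. By \eqref{parameters},
\[
e^{\eta D}\le e^{1/25}\rho^\eta\le1.046\,\rho^{1/4},
\]
and \eqref{margin} holds because $\tanh(1/2)>0.46$.
\end{proof}

\subsection{Integration over a Pencil}
We apply Proposition \ref{four lines} to quadruples that are concurrent for $g_2$.

\begin{prop}\label{pencil}
Let $(x_t)$ be the pencil of a point of $X_2$, and let $0<\tau<\pi/2$. Write $\theta(t)=\theta_1(x_t,x_{t+\tau})$ and $\chi(t)=\chi(x_t,x_{t+\tau})$. Then
\[
\int_0^\pi\chi(t)\,\theta(t)^{-p}\bigl(\tau-\theta(t)\bigr)\,dt
\ge-\int_0^\pi\chi(t)\,\theta(t)^{1-p}\bigl(\tau+\one_{\{\theta(t)<\theta_*\}}\bigr)\,dt.
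\]
\end{prop}

\begin{proof}
Let $I_t=(t+\tau,t+\pi-\tau)$. The relation $t'\in I_t$ is symmetric on $\R/\pi\Z$. When it holds, the quadruple $(x_t,x_{t+\tau},x_{t'},x_{t'+\tau})$ is positive. Let $\Theta(t,t')$ be the number $\Theta$ for this quadruple, so that the number $\tilde\Theta$ is $\Theta(t',t)$.

The integrand in \eqref{tel1} is nonnegative, so we may restrict that integral to $I_t$. Doing this for $c=t$ and for $c=t+\tau$, and averaging, gives
\[
\int_{I_t}\Theta(t',t)\,dt'\le\pi\tau.
\]
As $I_t$ has length $\pi-2\tau$, it follows that
\[
\pi\bigl(\tau-\theta(t)\bigr)\ge\int_{I_t}\bigl(\Theta(t',t)-\theta(t)\bigr)\,dt'-2\tau\,\theta(t).
\]
Multiply by $\chi(t)\theta(t)^{-p}$ and integrate in $t$. After symmetrizing in $(t,t')$, the double integral is half the integral of the left side of Proposition \ref{four lines}. It is therefore at least
\[
-\pi\int_0^\pi\chi(t)\,\theta(t)^{1-p}\,\one_{\{\theta(t)<\theta_*\}}\,dt.
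\]
Dividing by $\pi$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We let $\eta\to0$. Constants $c_1,c_2,\dots$ are positive and independent of $\eta$. By the growth hypothesis,
\[
W:=\int_S\chi\,dA_1=(1+\eta)\int_0^\infty\Area_{g_1}\{\varphi\le R\}\,e^{-(1+\eta)R}\,dR=O(1/\eta).
\]
Put $\varepsilon=\sqrt{\theta_*}$, and assume that $\eta$ is small enough that $\varepsilon<1$. Since $\varepsilon$ is exponentially small in $1/\eta$,
\begin{equation}\label{small}
W\varepsilon^{1/4}\to0.
\end{equation}
Formula \eqref{santalo} with $j=1$ shows that, for $0<r\le\pi$,
\begin{equation}\label{mass}
\int\chi\,\theta_1^{1-p}\,\one_{\{\theta_1<r\}}\,d\nu\le\pi W\int_0^r\tau^{2-p}\,d\tau=4\pi Wr^{1/4}.
\end{equation}

Let $k(\tau)=\max\{1-\tau/\varepsilon,0\}$. Consider the two functions on $\Gamma\backslash\Pa$ given by
\[
H_1=\chi\,\theta_1^{-p}\,k(\theta_1)\,(\theta_2-\theta_1),\qquad
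H_2=\chi\,\theta_1^{-p}\,k(\theta_2)\,(\theta_2-\theta_1).
\]
Since $k$ is nonincreasing,
\[
H_1\ge H_2\ge-\chi\,\theta_1^{1-p}.
\]
By \eqref{mass}, both functions have integrable negative part.

We integrate $H_1$ over the pencils of $g_1$, on each of which $\chi$ is constant. By \eqref{santalo} and \eqref{tel2},
\[
\int H_1\,d\nu\le W\int_0^\varepsilon2\tau^{2-p}\sin\tau\,d\tau\le2W\varepsilon^{5/4}.
\]
In particular, $H_1$ and $H_2$ are integrable. We integrate $H_2$ over the pencils of $g_2$. By \eqref{santalo} with $j=2$, Proposition \ref{pencil} and \eqref{mass},
\[
\int H_2\,d\nu
\ge-\int\chi\,\theta_1^{1-p}\,k(\theta_2)\bigl(\theta_2+\one_{\{\theta_1<\theta_*\}}\bigr)\,d\nu
\ge-c_1W\bigl(\varepsilon+\theta_*^{1/4}\bigr).
\]
Subtracting,
\begin{equation}\label{difference}
\int(H_1-H_2)\,d\nu\le c_2W\varepsilon^{1/2}.
\end{equation}

We now convert \eqref{difference} into information on small angles. Let $m=e^{-2\varphi}\,dt\,dA_1$. This is a finite measure of full support on the bundle of tangent lines of $(S,g_1)$, and it is invariant under rotation of the fibers. If $(x_t)$ is the pencil of $z\in X_1$, put
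\[
f_\tau(z,t)=\max\Bigl\{1-\frac{\theta_2(x_t,x_{t+\tau})}{\tau},\,0\Bigr\}.
\]
On the set where $\theta_2\le\theta_1\le\varepsilon$ we have
\[
H_1-H_2=\varepsilon^{-1}\chi\,\theta_1^{-p}(\theta_1-\theta_2)^2.
\]
Using $H_1\ge H_2$ elsewhere, $\chi\ge e^{-2\varphi}$, and \eqref{santalo} with $j=1$, we obtain
\[
\int(H_1-H_2)\,d\nu\ge c_3\,\varepsilon^{-3/4}\int_{\varepsilon/2}^{\varepsilon}\int f_\tau^2\,dm\,d\tau.
\]
By \eqref{difference}, there is $\tau=\tau(\eta)\in[\varepsilon/2,\varepsilon]$ with $\int f_\tau^2\,dm\le c_4W\varepsilon^{1/4}$. By \eqref{small} and the Cauchy--Schwarz inequality,
\begin{equation}\label{deficit}
\int f_{\tau(\eta)}\,dm\to0.
\end{equation}

Finally fix $\alpha\in(0,\pi)$, and let $N=\lfloor\alpha/\tau\rfloor$. By \eqref{superadditive}, every pencil of $g_1$ satisfies
\[
\theta_2(x_t,x_{t+\alpha})\ge\sum_{n=0}^{N-1}\theta_2(x_{t+n\tau},x_{t+(n+1)\tau})
\ge\alpha-\tau-\tau\sum_{n=0}^{N-1}f_\tau(z,t+n\tau).
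\]
Since $m$ is rotation invariant, this gives
\[
\int\max\{\alpha-\theta_2(x_t,x_{t+\alpha}),0\}\,dm\le\tau\|m\|+\pi\int f_\tau\,dm.
\]
The left side does not depend on $\eta$, so it vanishes by \eqref{deficit}. By continuity, $\theta_2\ge\theta_1$ on all of $\Pa$. Applying this to $(y,x)$ and using \eqref{flip} gives the reverse inequality. Hence $\theta_1=\theta_2$, and Theorem \ref{equal angles} completes the proof. \qed

\section{Examples of Rigid Surfaces}\label{examples}

\subsection{Finite Area}

\begin{cor}\label{finite area}
Every admissible metric of finite area is rigid.
\end{cor}

\begin{proof}
The curvature and growth hypotheses of Theorem \ref{main} hold with $Z=S$. By Proposition \ref{first kind}, it remains to exclude a collapsed point $\xi$.

If $\xi$ is collapsed, Lemma \ref{collapsed}(2) gives a compact set $I\subset\partial\D\smallsetminus\{\xi\}$ and a bounded set $E\subset T^1X$ of positive Liouville volume, whose vectors have forward endpoint $\xi$ and backward endpoint in $I$. Let $\phi^t$ be the geodesic flow. Since $T^1S$ has finite volume, Poincar\'e recurrence gives a vector $v\in E$, times $t_n\to\infty$, and distinct elements $\gamma_n\in\Gamma$ with $\gamma_n\phi^{t_n}v\in E$.

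Each $\gamma_n$ fixes $\xi$ and sends the backward endpoint of $v$ into $I$. But the stabilizer of $\xi$ is trivial or generated by a parabolic element, by Lemma \ref{collapsed}(3). So it acts properly on $\partial\D\smallsetminus\{\xi\}$, a contradiction.
\end{proof}

\begin{example}
Take a nonpositively curved torus with two holes that is a flat cylinder near each boundary circle, the two circles having lengths $l$ and $l/2$. It can be obtained by flattening the boundary collars of a hyperbolic metric. Arrange copies of it, scaled by $2^{-n}$ for $n\ge0$, in a chain, and join consecutive copies by flat cylinders of length one. Double the chain along its remaining boundary circle.

The result is complete and has finite area and infinite genus. Its curvature is unbounded below, and it vanishes on open sets outside every compact set. By Corollary \ref{finite area}, this surface is rigid.
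\end{example}

\subsection{Hyperbolic Surfaces}

\begin{cor}\label{hyperbolic}
A complete hyperbolic metric $h$ on $S$ is rigid if and only if it is of the first kind. In that case, every admissible metric $g$ that agrees with $h$ outside a compact set is also rigid.
\end{cor}

\begin{proof}
Suppose that $h$ is of the first kind and that $g=h$ outside a nonempty compact set $Z$. The two universal covers are equivariantly bi-Lipschitz. So both are Gromov hyperbolic, their boundaries are equivariantly homeomorphic, and $g$ is of the first kind. The distance to $Z$ is the same for both metrics, and a ball of radius $R$ in $(S,h)$ has area at most $2\pi(\cosh R-1)$. Hence Theorem \ref{main} applies to $g$ with $a=1$. This includes the case $g=h$.

If $h$ is not of the first kind, the complement of its convex core contains a disc. Perturb $h$ inside this disc so that the curvature stays negative but is no longer constant. Closed geodesics of $h$ remain geodesics of the same length, and they still minimize length in their classes. Parabolic classes still have length zero. So $h$ is not rigid.
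\end{proof}

\subsection{Slow Area Growth}
When the growth is strictly slower than in the model plane, the metric is automatically of the first kind.

\begin{cor}\label{slow}
Let $g$ be an admissible metric with $K\le-a^2<0$. If $\Area B(o,R)=o(e^{aR})$ for some $o\in S$, then $g$ is rigid.
\end{cor}

\begin{proof}
By Theorem \ref{main} with $Z=\{o\}$, it suffices to show that $g$ is of the first kind. The action of $\Gamma$ on $X$ is nonelementary, since it has two crossing axes. Its limit set is therefore the closure of the set of ideal points of lifts of closed geodesics, and $\Gamma$ acts freely and properly on the complement of the limit set in $X\cup\partial_\infty X$; see \cite{EO}. If the limit set were not all of $\partial_\infty X$, some sector of positive angle, minus a compact set, would embed in $S$. Comparison with curvature $-a^2$ would then give $\Area B(o,R)\ge c\,e^{aR}$ for some $c>0$ and all large $R$.
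\end{proof}

\begin{example}
Let $S$ be a regular cover of a closed orientable hyperbolic surface, with a deck group of subexponential growth such as $\Z^d$. Let $g$ be any smooth metric that is bi-Lipschitz to the lifted one and has $\sup K<0$. It need not be periodic, and its curvature may be unbounded below. Its area growth is subexponential, so it is rigid by Corollary \ref{slow}.
\end{example}

\end{document}
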